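\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,top=3cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\newcommand{\ns}{\mathcal{S}}

\title{Bar-to-bar morphisms and rank invariants of persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
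Algebraic Wasserstein distances compare persistence modules through the $p$-norms of kernels and cokernels. Agerberg, Guidolin, Ren and Scolamiero proved that any monomorphism (resp.\ epimorphism) can be replaced by a bar-to-bar one, with the same domain and codomain, without increasing the $p$-norm of its cokernel (resp.\ kernel). In this article we give a short proof of this theorem for all $p\in[1,\infty]$. We filter the middle term of a short exact sequence one bar at a time and pass to the associated graded sequence. This cannot increase rank invariants, and the $p$-th power of the $p$-norm is a positively weighted integral of the rank invariant. The same construction treats monomorphisms and epimorphisms, over any field and with infinite bars allowed.
\end{abstract}

\tableofcontents

\section{Introduction}
Wasserstein distances between barcodes \cite{CEHM10} take into account all bars, with a parameter $p\in[1,\infty]$ regulating the influence of the short ones. Algebraic versions, defined in terms of morphisms of persistence modules, have been developed in \cite{ST20,BSS23,AGRS23}. To work with them one has to estimate the $p$-norm of a kernel or cokernel, that is, the $p$-norm of the vector of its bar lengths. This is delicate because a morphism can mix the bars of its domain and codomain. The aim of this article is to give a short proof that, for monomorphisms and epimorphisms, the mixing can be undone at no cost.

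\paragraph{Bar-to-bar morphisms.}
A morphism is bar-to-bar if it is a direct sum of morphisms involving at most one bar on each side. The main result of Agerberg, Guidolin, Ren and Scolamiero \cite[Thms.~3.14 and 3.16]{AGRS23} associates with every monomorphism $f\colon Z\hookrightarrow X$ a bar-to-bar monomorphism $f_b\colon Z\hookrightarrow X$ such that
\[
\|\coker f_b\|_p\le\|\coker f\|_p\qquad\text{for all }p\in[1,\infty],
\]
and does the same for epimorphisms and their kernels. The case $p=1$ of the inequality is a dimension count, and the case $p=\infty$ follows from the induced matching theorem of Bauer and Lesnick \cite{BL15}. For general $p$, the proof in \cite{AGRS23} adapts a strategy of Skraba and Turner \cite{ST20}. It constructs $f_b$ by an algorithm on presentation matrices, encodes the two cokernels by permutations, shows by induction that these differ by a sequence of inversions, and applies a rearrangement inequality. Epimorphisms are then reached through a duality functor.

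\paragraph{A proof by rank invariants.}
Our argument never determines the barcode of $\coker f$, which is why it needs no presentations, permutations or rearrangement inequality. Given a short exact sequence $0\to Z\to X\to Q\to 0$, we list the bars of $X$ and add them one at a time. The resulting filtration of $X$ induces filtrations of $Z$ and $Q$, and the associated graded sequence $0\to\gr Z\to X\to\gr Q\to 0$ is bar-to-bar. Three observations complete the proof.
\begin{enumerate}
\item Smaller transition ranks give smaller $p$-norms, by an integral formula (Lemma~\ref{lem:integral}).
\item Passing to the associated graded module does not increase the transition ranks, since it keeps only the diagonal blocks of a block triangular matrix (Lemma~\ref{lem:triangular}).
\item If the bars are listed by end-point then $\gr Z\cong Z$, and if they are listed by start-point then $\gr Q\cong Q$ (Proposition~\ref{prop:split}).
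\end{enumerate}
The only result about persistence modules that we assume is the barcode decomposition theorem. The conclusion is also stronger than the original one, as it compares the rank invariants pointwise.

\paragraph{Related constructions.}
The individual tools are familiar, and our contribution is to combine them. The module $\gr Z$ is an initial submodule in the sense of Gr\"obner theory \cite[Ch.~15]{Eis95}. Bubenik, Scott and Stanley \cite[Sect.~5]{BSS23} already extract a matching of bars from a monomorphism or epimorphism by matrix reduction, and compare the cokernels through their pointwise dimensions. Moy \cite{Moy26} orders bars by start- and end-points and uses the pivots of a reduced matrix to prove the isometry theorem. That ranks can only drop when an extension is split is a basic fact about degenerations of quiver representations \cite{AD80,Bon96}. Finally, the case $p=2$ of our integral formula is due to Bubenik \cite{Bub15}; see also Hiraoka and Shirai \cite{HS17}.

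\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} fixes the terminology. The whole proof is contained in Sections~\ref{subsec:rank} and~\ref{subsec:graded}. In Section~\ref{subsec:algorithm} we check that our bar-to-bar monomorphism is the one computed by the algorithm of \cite{AGRS23}, and in Section~\ref{subsec:induced} we compare it with induced matchings. Section~\ref{sec:noise} recovers the fact that $p$-norms define noise systems.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Persistence modules}
Fix a field $K$. A \textbf{persistence module} is a functor $M$ from the poset $[0,\infty)$ to finite dimensional vector spaces over $K$. As in \cite{AGRS23}, all persistence modules are \textbf{tame}: outside a finite set of parameters nothing changes, meaning that the transition function $M_{s\le t}\colon M_s\to M_t$ is an isomorphism whenever $(s,t]$ avoids that set. Direct sums, kernels, images and cokernels are computed pointwise and are again tame.

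For $0\le a<b\le\infty$, the \textbf{bar} $K(a,b)$ with \textbf{start-point} $a$ and \textbf{end-point} $b$ equals $K$ on $[a,b)$, with identity transition functions, and is zero elsewhere. Its \textbf{length} is $b-a$. For $a\in[0,\infty]$ we let $K(a,a)$ denote the zero module, with length $0$. Two facts follow directly from the definitions.
\begin{itemize}
\item A tame submodule of $K(a,b)$ equals $K(c,b)$ for some $c\in[a,b]$, and the quotient is $K(a,c)$.
\item A morphism from a bar $K(a,b)$ to $M$ amounts to an element of $M_a$ that is sent to zero in $M_b$. If $b=\infty$, there is no condition on the element.
\end{itemize}

\begin{thm}[\cite{ZC05,CB15}]
Every tame persistence module is isomorphic to a finite direct sum of bars, and the multiset of these bars is unique.
\end{thm}

Such a direct sum is called a \textbf{barcode decomposition}.

\begin{defn}[\cite{AGRS23}]
A morphism is \textbf{bar-to-bar} if, for some barcode decompositions of its domain and codomain, it is a direct sum of morphisms of the forms $B\to B'$, $B\to 0$ and $0\to B'$, where $B$ and $B'$ are bars.
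\end{defn}

Composing with an isomorphism on either side preserves this property.

\subsection{\texorpdfstring{$p$}{p}-norms and rank invariants}
For $p\in[1,\infty]$, the \textbf{$p$-norm} $\|M\|_p$ of a persistence module \cite{ST20} is the usual $p$-norm of the vector of lengths of its bars. If $M$ has a bar of infinite length, then $\|M\|_p=\infty$ for all $p$. In every case, $p\mapsto\|M\|_p$ is a continuous function $[1,\infty]\to[0,\infty]$.

The \textbf{rank invariant} of $M$ is the function $\rho_M$ sending $0\le s\le t<\infty$ to the rank of the linear function $M_{s\le t}$. It is additive under direct sums, and
\begin{equation}
\label{eq:rank_bar}
\rho_{K(a,b)}(s,t)=\begin{cases}1&\text{if $a\le s$ and $t<b$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Inequalities between rank invariants are meant pointwise.

\section{Short exact sequences and their associated graded sequences}
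\label{sec:main}
In this section we first prove two lemmas on rank invariants. We then apply them to the filtrations determined by a barcode decomposition, obtaining Theorem~\ref{thm:mono} and Theorem~\ref{thm:epi}.

\subsection{Two inequalities}
\label{subsec:rank}

\begin{lem}
\label{lem:integral}
If $\rho_M\le\rho_N$, then $\|M\|_p\le\|N\|_p$ for all $p\in[1,\infty]$.
\end{lem}
\begin{proof}
Let $1<p<\infty$. For $0\le a<b\le\infty$ we have
\[
(b-a)^p=p(p-1)\int_a^b\!\int_s^b(t-s)^{p-2}\,dt\,ds ,
\]
both sides being infinite if $b=\infty$. Summing over the bars of $M$ and using \eqref{eq:rank_bar} gives
\[
\|M\|_p^p=p(p-1)\iint_{0\le s<t}(t-s)^{p-2}\,\rho_M(s,t)\,dt\,ds .
\]
The weight is positive, so the claim holds for $1<p<\infty$. It extends to $p=1$ and $p=\infty$ by continuity.
\end{proof}

\begin{lem}
\label{lem:triangular}
Let $0=M^0\subseteq M^1\subseteq\cdots\subseteq M^n=M$ be a filtration by submodules, and let $\gr M\coloneqq\bigoplus_{j=1}^n M^j/M^{j-1}$. Then $\rho_{\gr M}\le\rho_M$.
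\end{lem}
\begin{proof}
In bases of $M_s$ and $M_t$ adapted to the filtration, the matrix of $M_{s\le t}$ is block triangular, with diagonal blocks representing the functions $(M^j/M^{j-1})_{s\le t}$. Choose an invertible square submatrix of maximal size in each diagonal block. Together, the chosen rows and columns form an invertible submatrix of size $\rho_{\gr M}(s,t)$.
\end{proof}

\subsection{Filtering one bar at a time}
\label{subsec:graded}
Consider a submodule $Z\subseteq X$ with quotient $Q=X/Z$, and a barcode decomposition $X=B_1\oplus\cdots\oplus B_n$ with $B_j=K(a_j,b_j)$. For $j\in\{0,\ldots,n\}$, set
\[
X^j\coloneqq B_1\oplus\cdots\oplus B_j,\qquad Z^j\coloneqq Z\cap X^j,\qquad Q^j\coloneqq (X^j+Z)/Z .
\]
The projection $X^j\to B_j$ has kernel $X^{j-1}$. It maps $Z^j$ onto a submodule of $B_j$, which equals $K(c_j,b_j)$ for some $c_j\in[a_j,b_j]$. Hence
\[
Z^j/Z^{j-1}\cong K(c_j,b_j),\qquad Q^j/Q^{j-1}\cong X^j/(X^{j-1}+Z^j)\cong K(a_j,c_j).
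\]
We may therefore identify $\gr Z=\bigoplus_j K(c_j,b_j)$ and $\gr Q=\bigoplus_j K(a_j,c_j)$. The direct sum of the exact sequences $0\to K(c_j,b_j)\to B_j\to K(a_j,c_j)\to 0$ is an exact sequence
\begin{equation}
\label{eq:graded}
0\longrightarrow\gr Z\xrightarrow{\ \iota\ }X\xrightarrow{\ \pi\ }\gr Q\longrightarrow 0
\end{equation}
in which $\iota$ and $\pi$ are bar-to-bar. The order of the bars has been arbitrary so far. By choosing it, we can keep either end of the original sequence unchanged.

\begin{prop}
\label{prop:split}
In the situation above, the following hold:
\begin{enumerate}
\item if $b_1\le\cdots\le b_n$, then $Z\cong\gr Z$;
\item if $a_1\le\cdots\le a_n$, then $Q\cong\gr Q$.
\end{enumerate}
\end{prop}
\begin{proof}
It is enough to find a section of each quotient morphism $Z^j\to K(c_j,b_j)$, respectively $Q^j\to K(a_j,c_j)$, whose target is nonzero. To this end, we lift the generator of the target to an element that vanishes at the end-point of the target. If that end-point is infinite, any lift will do, so assume it is finite.

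(1) All bars of $X^j$ end at or before $b_j$. Hence $Z^j_{b_j}=0$, and again any lift will do.

(2) Take any lift $x\in Q^j_{a_j}$. Its image $y\in Q^j_{c_j}$ lies in $Q^{j-1}_{c_j}$, because $K(a_j,c_j)$ is zero at $c_j$. All bars of $X^{j-1}$ start at or before $a_j$, so the transition function from $a_j$ to $c_j$ is surjective in $X^{j-1}$, and therefore in its quotient $Q^{j-1}$. Thus $y$ is the image of some $x'\in Q^{j-1}_{a_j}$, and $x-x'$ is the required lift.
\end{proof}

\begin{thm}
\label{thm:mono}
Every monomorphism $f\colon Z\hookrightarrow X$ admits a bar-to-bar monomorphism $f_b\colon Z\hookrightarrow X$ with $\rho_{\coker f_b}\le\rho_{\coker f}$. In particular, $\|\coker f_b\|_p\le\|\coker f\|_p$ for all $p\in[1,\infty]$.
\end{thm}
\begin{proof}
Identify $Z$ with its image, so that $\coker f=Q$, and order the bars of $X$ by end-point. Let $f_b$ be the composition of $\iota$ with an isomorphism $Z\cong\gr Z$ from Proposition~\ref{prop:split}. Then $\coker f_b\cong\gr Q$ by \eqref{eq:graded}, and Lemmas~\ref{lem:triangular} and~\ref{lem:integral} give the two inequalities.
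\end{proof}

\begin{thm}
\label{thm:epi}
Every epimorphism $g\colon X\twoheadrightarrow Q$ admits a bar-to-bar epimorphism $g_b\colon X\twoheadrightarrow Q$ with $\rho_{\ker g_b}\le\rho_{\ker g}$. In particular, $\|\ker g_b\|_p\le\|\ker g\|_p$ for all $p\in[1,\infty]$.
\end{thm}
\begin{proof}
Set $Z=\ker g$, identify $Q$ with $X/Z$, and order the bars of $X$ by start-point. Let $g_b$ be the composition of $\pi$ with an isomorphism $\gr Q\cong Q$ from Proposition~\ref{prop:split}. Then $\ker g_b=\gr Z$, and the same two lemmas apply.
\end{proof}

\begin{ex}
Let $X=K(1,3)\oplus K(0,4)$, and let $Z\cong K(2,4)$ be generated by $(1,1)\in X_2$, so that $Q\cong K(0,3)\oplus K(1,2)$. Ordering by end-point gives $\gr Z=K(2,4)$ and $\gr Q=K(1,3)\oplus K(0,2)$. The bar lengths of the cokernel change from $(3,1)$ to $(2,2)$. Ordering by start-point gives $\gr Q\cong Q$ and $\gr Z=K(3,4)\oplus K(2,3)$. The single bar of length $2$ in the kernel is replaced by two bars of length $1$.
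\end{ex}

\subsection{Computing the bar-to-bar monomorphism}
\label{subsec:algorithm}
The statement in \cite{AGRS23} specifies that $f_b$ can be determined by Algorithm~1 of that article. We now verify this addendum, which played no role in the proofs above.

Let $Z\subseteq X$ and $b_1\le\cdots\le b_n$, with ties broken as among the relation columns of the algorithm. Write $Z=\bigoplus_{i=1}^m K(d_i,e_i)$ with $d_1\le\cdots\le d_m$ and generators $z_i\in Z_{d_i}$. Form the $n\times m$ matrix whose $i$-th column lists the coordinates of $z_i$ in $X_{d_i}$, with zeros for the bars that vanish at $d_i$. Call the entry $(j,i)$ \textbf{void} if $b_j\le d_i$. Changing a void entry does not change the element of $X_{d_i}$ that the column represents.

In this notation, the algorithm visits the rows $j=n,\ldots,1$. If some unmatched column is nonzero in row $j$, it matches the leftmost such column $i$ by setting $\alpha(i)\coloneqq j$. It then subtracts multiples of column $i$ from the columns to its right to clear their entries in row $j$, possibly also setting void entries to zero. The output sends $z_i$ to the basis element of $(B_{\alpha(i)})_{d_i}$.

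\begin{prop}
The algorithm matches every column, and its output is a bar-to-bar monomorphism $Z\hookrightarrow X$ with image $\gr Z$. It therefore satisfies the inequalities of Theorem~\ref{thm:mono}.
\end{prop}
\begin{proof}
At every stage, column $i$ represents an element $z_i'$ equal to $z_i$ plus a linear combination of the images of $z_1,\ldots,z_{i-1}$ in $Z_{d_i}$. Thus $z_i'\ne0$, and the elements $z_i'$ generate $Z$.

By downward induction, once row $j$ has been visited, all unmatched columns vanish in rows $j,\ldots,n$. So every column $i$ gets matched, and at that moment its last nonzero entry is in row $\alpha(i)$. This entry is not void, since otherwise all earlier entries would be void too and $z_i'=0$. Later steps alter only earlier rows and void entries, so it remains the last nonzero entry.

Passing from $d_i$ to $t\ge d_i$ deletes the initial segment of rows with $b_j\le t$. Hence the final $z_i'$ vanishes at $t$ if $b_{\alpha(i)}\le t$, and otherwise keeps its last nonzero coordinate in position $\alpha(i)$. As $\alpha$ is injective, the last nonzero coordinates of elements of $Z_t$ occur exactly in the positions $\alpha(i)$ with $d_i\le t<b_{\alpha(i)}$. By the definition of $c_j$, they occur exactly in the positions $j$ with $c_j\le t<b_j$. It follows that $\gr Z=\bigoplus_i K(d_i,b_{\alpha(i)})$, with the $i$-th summand contained in $B_{\alpha(i)}$.

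Finally, $z_i'$ is nonzero as long as $z_i$ is, so $e_i\le b_{\alpha(i)}$ for all $i$. Since $Z\cong\gr Z$, the two lists of end-points agree as multisets, which forces $e_i=b_{\alpha(i)}$ for all $i$. The output is thus the direct sum of the inclusions $K(d_i,e_i)\subseteq B_{\alpha(i)}$ and of the morphisms $0\to B_j$ for unmatched $j$.
\end{proof}

\subsection{Comparison with induced matchings}
\label{subsec:induced}
If a monomorphism $Z\hookrightarrow X$ exists, the canonical injection of \cite{BL15} pairs the bars of $Z$ and $X$ with a given end-point in order of decreasing length. This defines a bar-to-bar monomorphism $f_\varphi\colon Z\hookrightarrow X$. If an epimorphism $X\twoheadrightarrow Q$ exists, pairing the bars with a given start-point in the same way defines a bar-to-bar epimorphism $g_\psi\colon X\twoheadrightarrow Q$. It is shown in \cite[Sect.~3.4]{AGRS23}, by the rearrangement inequality, that these morphisms minimize the $p$-norms of the cokernel and kernel. In view of Lemma~\ref{lem:integral}, the following statement is stronger.

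\begin{coro}
For every monomorphism $f\colon Z\hookrightarrow X$ we have $\rho_{\coker f_\varphi}\le\rho_{\coker f}$, and for every epimorphism $g\colon X\twoheadrightarrow Q$ we have $\rho_{\ker g_\psi}\le\rho_{\ker g}$.
\end{coro}
\begin{proof}
By Theorem~\ref{thm:mono}, we may replace $\coker f$ by $\bigoplus_j K(a_j,c_j)$. Fix an end-point $b$ and let $J=\{j\mid b_j=b\}$. By Proposition~\ref{prop:split}, the numbers $c_j$ with $j\in J$ are the start-points of the bars of $Z$ ending at $b$, padded with copies of $b$. For $s\le t$, let $U=\{j\in J\mid a_j\le s\}$ and $V=\{j\in J\mid c_j\le t\}$. By \eqref{eq:rank_bar},
\[
\sum_{j\in J}\rho_{K(a_j,c_j)}(s,t)=|U\setminus V|\ge\max\{0,\,|U|-|V|\}.
\]
The canonical injection lists the $c_j$ in the same order as the $a_j$. This leaves $|U|$ and $|V|$ unchanged and makes the two sets nested, so it attains the lower bound. Summing over $b$ proves the first claim. For the second, use Theorem~\ref{thm:epi}, fix a start-point, and apply the same count to the modules $K(c_j,b_j)$.
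\end{proof}

\section{Noise systems}
\label{sec:noise}
A principal use of bar-to-bar morphisms in \cite{AGRS23} is to bound $p$-norms in short exact sequences. The bounds below go back to \cite{ST20}, where the upper one is deduced from the triangle inequality for Wasserstein distances. In our approach they do not even require Proposition~\ref{prop:split}.

\begin{coro}
\label{coro:ses}
If $0\to Z\to X\to Q\to0$ is exact and $p\in[1,\infty]$, then
\[
\|Z\oplus Q\|_p\le\|X\|_p\le\|Z\|_p+\|Q\|_p .
\]
\end{coro}
\begin{proof}
The first inequality is Lemmas~\ref{lem:triangular} and~\ref{lem:integral} for the filtration $0\subseteq Z\subseteq X$. For the second, order the bars of $X$ arbitrarily. The length of $B_j$ is the sum of the lengths of $K(c_j,b_j)$ and $K(a_j,c_j)$. The Minkowski inequality and the same two lemmas give
\[
\|X\|_p\le\|\gr Z\|_p+\|\gr Q\|_p\le\|Z\|_p+\|Q\|_p .\qedhere
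\]
\end{proof}

Consequently the classes $\ns^p_\varepsilon\coloneqq\{M\mid\|M\|_p\le\varepsilon\}$, for $\varepsilon\in[0,\infty)$, form a \textbf{noise system} in the sense of \cite{SCLRO17}. That is, they contain $0$, increase with $\varepsilon$, and are closed under submodules and quotients, and an extension of a module in $\ns^p_\tau$ by a module in $\ns^p_\varepsilon$ belongs to $\ns^p_{\varepsilon+\tau}$.

\begin{rmk}
The $(p,C)$-norms of \cite{AGRS23}, for a contour $C$ that is a regular action, assign to $K(a,b)$ the length $\lambda(b)-\lambda(a)$, where $\lambda=C(0,-)^{-1}$ is an increasing bijection of $[0,\infty)$ and $\lambda(\infty)=\infty$. Such a norm of $M$ is the $p$-norm of $M\circ\lambda^{-1}$. Precomposition with $\lambda^{-1}$ preserves exact sequences and inequalities between rank invariants, so all the results above hold for $(p,C)$-norms as well.
\end{rmk}

\end{document}
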